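# The elastic trefoil via a linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gerlach, Reiter and von der Mosel that the elastic $(2,b)$-torus knot is the twice covered circle, including all five equivalences of their Main Theorem. Milnor's inequality, applied only to embedded curves, shows that the penalized minimizers almost solve the linear equation $\gamma''''+\omega^2\gamma''=0$. Being linear, this equation passes to weak limits. The same argument covers every knot class with equal bridge and braid index, and gives the sharp rate of convergence.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, with distance $d$, and let $\|\cdot\|$ be the $L^2(\mathbb T)$ norm. A *knot* is an injective curve $\eta\in H^2(\mathbb T,\mathbb R^3)\subset C^1$ with nowhere vanishing derivative. It has length $L$ and bending energy $E=\int\kappa^2\,ds$. Its *thickness* $\Delta$ is the infimum of the circumradii of triples of distinct points on it [GM], and its *ropelength* is $\mathcal R=L/\Delta$.

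For a tame knot class $K$, let $\mathcal C(K)$ be the set of knots of type $K$ with $|\gamma'|\equiv1$ and $\gamma(0)=0$. For $\vartheta>0$, let $\gamma_\vartheta$ denote any minimizer of
$$E_\vartheta(\gamma)=E(\gamma)+\vartheta\mathcal R(\gamma)=\|\gamma''\|^2+\vartheta/\Delta(\gamma)$$
in $\mathcal C(K)$. An *elastic knot* for $K$ is a weak $H^2$ limit, and hence a $C^1$ limit, of minimizers $\gamma_{\vartheta_j}$ with $\vartheta_j\to0$.

An *$a$-fold circle* is a curve with $\gamma'(s)=A\cos2\pi as+B\sin2\pi as$, where $A,B$ are orthonormal. A *tangential pair of circles* is a curve
$$P(s)=\tfrac1{4\pi}\big(A\sin4\pi s+N_i(1-\cos4\pi s)\big),\qquad s\in\big[\tfrac{i-1}2,\tfrac i2\big],\quad i=1,2,$$
where $A,N_1,N_2$ are unit vectors and $N_1,N_2\perp A$. The angle $\varphi\in[0,\pi]$ between $N_1$ and $N_2$ determines $P$ up to a rotation and a shift of the parameter. The case $\varphi=0$ is the 2-fold circle. Both $\mathcal C(K)$ and $E_\vartheta$ are invariant under rotations and under the shifts $\gamma\mapsto\gamma(\cdot+s_0)-\gamma(s_0)$.

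**Theorem A** ([GRM, Theorems 1.1 and 6.3]). *The following are equivalent.*

- (i) *$K$ is the $(2,b)$-torus knot class for some odd $b$ with $|b|\ge3$.*
- (ii) *$\inf_{\mathcal C(K)}E=(4\pi)^2$.*
- (iii) *$K$ is nontrivial, and some tangential pair of circles lies in the $C^1$-closure of $\mathcal C(K)$.*
- (iv) *Some tangential pair of circles is an elastic knot for $K$.*
- (v) *Up to rigid motions, the unique elastic knot for $K$ is the 2-fold circle.*

For a wild class, $\mathcal C(K)$ is empty and all five statements fail, so we assume throughout that $K$ is tame. We prove the central implication (i)⇒(v) in the following form.

**Theorem B** ([RM1] with [Miu]; also [RM2]). *If the bridge index and the braid index of $K$ both equal $a$, then up to rigid motions the unique elastic knot for $K$ is the $a$-fold circle.*

### Previous proofs

The proof in [GRM] extends the Fáry–Milnor theorem to the $C^1$-closure of a knot class, using Denne's alternating quadrisecants. Together with the Langer–Singer theorem on stable elasticae, this shows that the limit is a tangential pair. Explicit isotopies then classify the nearby knots, and a crookedness estimate excludes $\varphi\ne0$.

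Theorem B was predicted by Gallotti and Pierre-Louis [GP] and proved in 2026. Reiter and von der Mosel [RM1] proved it assuming that Milnor's inequality extends to the $C^1$-closure, and Miura [Miu] proved that extension. Reiter and von der Mosel [RM2] then gave a second proof. It replaces the extension by a strong compactness theorem, obtained from defect measures or from a recovery theorem.

Both proofs first establish strong $H^2$ convergence and constant curvature of the limit. They then bound the ropelength of perturbed minimizers and pass to the limit in the nonlinear first variation of the bending energy. For the converse implications in Theorem A, the only proof I know is that of [GRM].

### What is new

The theorems are known, and the contribution is a simpler proof. It has three new steps.

1. **A linear equation before the limit (Lemma 3).** This follows from Milnor's classical inequality and $2xy\le x^2+y^2$. Weak convergence then suffices. We need no curvature inequality on the closure, no strong compactness theorem, no first variation formula, and no ropelength bound for perturbed minimizers.
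2. **Only an upper curvature bound in (ii)⇒(iii).** This bound survives weak limits. Together with Lemma 3, it removes both the quadrisecants and the Langer–Singer theorem.
3. **One shear for (iii)⇒(i).** The map $(x,y,z)\mapsto(x,y+z^2,z)$ turns every knot near a tangential pair into a closed 2-braid. It replaces Section 4 of [GRM].

Section 6, which is not needed for the theorems, shows that the $H^2$ distance from $\gamma_\vartheta$ to the $a$-fold circles has exact order $\vartheta^{1/3}$. I am not aware of an earlier proof of this rate.

Several ideas are retained from earlier work. Thin braids as comparison curves, and the resulting bounds (4), come from [GRM] and [RM1]. The use of variations smaller than the thickness is due to [RM1], where the linear equation appears for the limit curve once its curvature is known to be constant. The loop argument in Section 5 is a classical Schur-type comparison, as in [GRM, Proposition 3.3]. All of these steps are proved below.

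## 2. Preliminaries

We use three classical facts of knot theory.

**(F1)** Every curve sufficiently $C^1$-close to a knot is embedded and has the same knot type [DEJ, Lemma 3.2]. Hence the type is constant along a $C^1$-continuous path of knots.

**(F2)** Every knot of type $K$ satisfies $\int\kappa\,ds\ge2\pi\operatorname{bri}K$. The bridge index $\operatorname{bri}K$ is at least $2$ if $K$ is nontrivial [Mil]. The inequality passes from smooth knots to $H^2$ knots by mollification and (F1).

**(F3)** A knot is a *closed $a$-braid* if it misses a line and its polar angle about that line has positive derivative and total increase $2\pi a$. The braid index of $K$ is the least $a$ that occurs in $K$, and it is at least $\operatorname{bri}K$. The knot types of closed 2-braids are exactly the $(2,b)$-torus knots with $b$ odd, and these are nontrivial exactly when $|b|\ge3$ [BZ]. In particular, both indices equal $2$ for the classes in (i).

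Every knot $\eta$ is bi-Lipschitz, because $|\eta(s)-\eta(t)|/d(s,t)$ extends to a positive continuous function on $\mathbb T^2$.

The next two lemmas are routine; compare [LSDR] and [GRM, Section 2]. We include proofs to keep the paper self-contained.

**Lemma 1 (thickness and chords).**

(a) *Every $\gamma\in\mathcal C(K)$ satisfies $|\gamma(s)-\gamma(t)|\ge2\Delta(\gamma)\,d(s,t)$.*

(b) *Let $\eta\in C^2(\mathbb T,\mathbb R^3)$ satisfy $|\eta''|\le M$ and $|\eta(s)-\eta(t)|\ge c\min\{d(s,t),\rho\}$, where $c>0$ and $0<\rho\le\frac14$. Then $\Delta(\eta)\ge\frac12\min\{c\rho,\,c^2/M\}$.*

*Proof.* (a) We may assume $\Delta>0$ and $s=0$. For $0<t<1$ put $f(t)=|\gamma(t)-\gamma(0)|$. Then $f'=\cos\psi$, where $\psi$ is the angle between the chord and $\gamma'(t)$. The law of sines for $\gamma(0),\gamma(t),\gamma(u)$, with $u\to t$, gives $2\Delta\sin\psi\le f$. Thus
$$f'^2+\frac{f^2}{4\Delta^2}\ge1 .$$
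At a maximum of $f$ this gives $2\Delta\le f\le\frac12$, so $\Delta\le\frac14$.

The quotient $f(t)/\sin\pi t$ tends to $1/\pi>\Delta$ at both ends of $(0,1)$. If its infimum $m$ were less than $\Delta$, it would be attained at an interior point. There $f=m\sin\pi t$ and $f'=\pi m\cos\pi t$, so the left side of the display would be at most $\frac{\pi^2}{16}\cos^2\pi t+\frac14\sin^2\pi t<1$. Hence $f(t)\ge\Delta\sin\pi t\ge2\Delta\,d(0,t)$.

(b) Take three points with circumradius $R<c\rho/2$. Their parameters have mutual distances less than $\rho$, so they lift to real numbers $r<s<t$ with $t-r<\rho$. Let $p$ and $q$ be the averages of $\eta'$ over $[r,s]$ and $[s,t]$, and let $\psi$ be the angle between them. Then $\sin\psi\le|p-q|/|p|\le M(t-r)/c$. Therefore $2R=|\eta(t)-\eta(r)|/\sin\psi\ge c^2/M$. ∎

**Lemma 2 (existence).** *Minimizers $\gamma_\vartheta$ and elastic knots exist. Every elastic knot $\gamma$ for $K$ satisfies $E(\gamma)\le E(\beta)$ for all smooth $\beta\in\mathcal C(K)$.*

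*Proof.* A smooth $\beta\in\mathcal C(K)$ has finite ropelength by Lemma 1(b). So a minimizing sequence for $E_\vartheta$ is bounded in $H^2$ and has thickness bounded away from zero. A subsequence converges weakly in $H^2$ and strongly in $C^1$. The limit is injective by Lemma 1(a), and it lies in $\mathcal C(K)$ by (F1). The energy $E$ is lower semicontinuous along this subsequence. So is $1/\Delta$, being a supremum of reciprocal circumradii, each of which converges. Hence the limit is a minimizer.

The remaining claims follow from $E(\gamma_\vartheta)\le E(\beta)+\vartheta\mathcal R(\beta)$ by weak compactness and lower semicontinuity. ∎

## 3. The linear equation

Put $a=\operatorname{bri}K$ and $\omega=2\pi a$, and define on $H^2(\mathbb T,\mathbb R^3)$ the bilinear form
$$Q(g,h)=\int_{\mathbb T}\big(g''\cdot h''-\omega^2\,g'\cdot h'\big).$$
The *excess* of $\gamma\in\mathcal C(K)$ is $\varepsilon(\gamma)=E(\gamma)-\omega^2=Q(\gamma,\gamma)$. By (F2),
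$$0\le\big\||\gamma''|-\omega\big\|^2=E(\gamma)-2\omega\int_{\mathbb T}|\gamma''|+\omega^2\le\varepsilon(\gamma).\tag{1}$$

**Lemma 3.** *Suppose $\gamma\in\mathcal C(K)$ and $\delta>0$ satisfy*
$$|\gamma(s)-\gamma(t)|\ge2\delta\,d(s,t)\quad\text{for all }s,t.\tag{2}$$
*Then for every $h\in H^2(\mathbb T,\mathbb R^3)$,*
$$|Q(\gamma,h)|\le\Big(\frac{\varepsilon(\gamma)}{2\delta}+5\omega^2\delta\Big)\|h''\|.$$

*Proof.* Condition (2) forces $\delta\le\frac12$. We may assume $\|h''\|=1$. Then $|h'|\le1$, because $h'$ has mean zero. For $|\lambda|\le\delta$, the chords of $\gamma+\lambda h$ have length at least $\delta\,d(s,t)$. So all these curves are knots, and they have type $K$ by (F1).

Let $\eta=\gamma\pm\delta h$ and $v=|\eta'|$. Then $|v-1|\le\delta$, so
$$|v-v^{-1}|=|v-1|\,(1+v^{-1})\le3\delta.$$
The total curvature of $\eta$ is $\int|\eta'\times\eta''|/v^2\le\int|\eta''|/v$. By (F2) and $2xy\le x^2+y^2$,
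$$2\omega^2\le\int\frac{2\omega|\eta''|}{v}\le\int\Big(|\eta''|^2+\frac{\omega^2}{v^2}\Big)=Q(\eta,\eta)+2\omega^2+\omega^2\int(v-v^{-1})^2 .$$
Since $Q(h,h)\le1$, it follows that
$$-9\omega^2\delta^2\le Q(\eta,\eta)\le\varepsilon(\gamma)\pm2\delta\,Q(\gamma,h)+\delta^2 .$$
This holds for both signs, and $9\omega^2+1\le10\omega^2$. ∎

**Corollary 4.** *Let $\gamma_j\in\mathcal C(K)$ satisfy (2) with constants $\delta_j\to0$ such that $\varepsilon(\gamma_j)/\delta_j\to0$. If $\gamma_j\rightharpoonup\gamma$ weakly in $H^2$, then $\gamma$ is an $a$-fold circle.*

*Proof.* By Lemma 3, $Q(\gamma,h)=\lim Q(\gamma_j,h)=0$ for every $h$. That is, $\gamma''''+\omega^2\gamma''=0$ weakly, and the Fourier coefficients satisfy $k^2(k^2-a^2)\hat\gamma(k)=0$. Hence $\gamma'=A\cos\omega s+B\sin\omega s$. Since $|\gamma'|\equiv1$ by $C^1$ convergence, $A$ and $B$ are orthonormal. ∎

## 4. Proof of Theorem B

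Below, $c$ and $C$ denote positive constants independent of $\rho$ and $\vartheta$. The map
$$\Phi(\theta,x+iy)=(e^x\cos2\pi\theta,\ e^x\sin2\pi\theta,\ y)$$
is a diffeomorphism from $\mathbb T\times\mathbb C$ onto the complement of the vertical axis. Since $K$ has braid index $a$, it contains a knot $s\mapsto\Phi(as,w(s))$ with $w:\mathbb T\to\mathbb C$ smooth. Consider the regular curves
$$\tau_\rho(s)=\Phi(as,\rho\,w(s)),\qquad\rho\in\mathbb C.$$
For $\rho\ne0$ they are injective. They have type $K$ by (F1), because $\mathbb C\setminus\{0\}$ is connected. The curve $\tau_0$ is the unit circle covered $a$ times.

*Energy.* The product $LE$ is invariant under scaling and reparametrization. By (1), the smooth function $\rho\mapsto L(\tau_\rho)E(\tau_\rho)$ is at least $\omega^2$ for $\rho\neq0$. It equals $\omega^2$ at $\rho=0$, so its gradient vanishes there. Hence
$$L(\tau_\rho)E(\tau_\rho)\le\omega^2+C\rho^2\qquad\text{for }0<\rho\le\tfrac14.\tag{3}$$

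*Ropelength.* Since $\Phi$ is bi-Lipschitz on compact sets, for $0<\rho\le\frac14$ we have
$$|\tau_\rho(s)-\tau_\rho(t)|\ge c\,\big[d(as,at)+\rho\,|w(s)-w(t)|\big].$$
If $d(s,t)\le\frac1{2a}$, the bracket is at least $d(as,at)=a\,d(s,t)$. On the compact set $d(s,t)\ge\frac1{2a}$, the continuous function $d(as,at)+|w(s)-w(t)|$ has no zero, so there the bracket is at least $c\rho$. Moreover $|\tau_\rho''|$ and $L(\tau_\rho)$ are uniformly bounded. Lemma 1(b) therefore gives $\mathcal R(\tau_\rho)\le C/\rho$.

*Conclusion.* For small $\vartheta$ take $\rho=\vartheta^{1/3}$. Translate, rescale and reparametrize $\tau_\rho$ so that it lies in $\mathcal C(K)$, and compare it with $\gamma_\vartheta$. By (3) and the ropelength bound,
$$\varepsilon(\gamma_\vartheta)+\frac{\vartheta}{\Delta(\gamma_\vartheta)}\le C\vartheta^{2/3}.$$
Both terms on the left are nonnegative, so
$$\varepsilon(\gamma_\vartheta)\le C\vartheta^{2/3},\qquad\Delta(\gamma_\vartheta)\ge c\,\vartheta^{1/3}.\tag{4}$$
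By Lemma 1(a), $\gamma_\vartheta$ satisfies (2) with $\delta=c\,\vartheta^{1/3}$. Both $\delta$ and $\varepsilon(\gamma_\vartheta)/\delta$ tend to zero with $\vartheta$. By Corollary 4, every elastic knot is an $a$-fold circle, and one exists by Lemma 2. ∎

## 5. Proof of Theorem A

We prove (i)⇒(v)⇒(iv)⇒(iii), then (i)⇒(ii)⇒(iii), and finally (iii)⇒(i).

**(i)⇒(v)⇒(iv).** The first implication is Theorem B with (F3). The second holds because the 2-fold circle is a tangential pair.

**(iv)⇒(iii).** Elastic knots lie in the $C^1$-closure of $\mathcal C(K)$. A tangential pair has energy $(4\pi)^2$. An elastic unknot has energy at most $(2\pi)^2$, by Lemma 2 with $\beta$ the round circle. So $K$ is nontrivial.

**(i)⇒(ii).** This follows from (1) and (4) with $a=2$.

**(ii)⇒(iii).** The round circle has energy $(2\pi)^2$, so $K$ is nontrivial and $a\ge2$. Then (1) and (ii) force $a=2$ and $\omega=4\pi$. Choose $\gamma_j\in\mathcal C(K)$ with $\varepsilon(\gamma_j)\to0$, converging weakly in $H^2$ and strongly in $C^1$ to a curve $\gamma$. We show that $\gamma$ is a tangential pair, up to a shift.

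Suppose $\gamma$ were injective. Then $\gamma\in\mathcal C(K)$ by (F1), $\varepsilon(\gamma)=0$ by lower semicontinuity, and (2) would hold for all small $\delta$. Corollary 4, applied to the constant sequence, would make $\gamma$ a 2-fold circle, which is not injective. So $\gamma$ has a double point, and this divides it into two loops.

Put $T=\gamma'$. By (1), $|\gamma_j''|\to4\pi$ in $L^2$. Hence for $s<t$,
$$\angle\big(T(s),T(t)\big)\le\lim_{j\to\infty}\int_s^t|\gamma_j''|=4\pi(t-s).\tag{5}$$
One of the two loops has length $\ell\in(0,\frac12]$. Shift the parameter so that this loop is $\gamma|_{[-\ell/2,\ell/2]}$. On this interval $4\pi|s|\le\pi$, so (5) gives $T(s)\cdot T(0)\ge\cos4\pi s$. Since the loop closes,
$$0=\int_{-\ell/2}^{\ell/2}T(s)\cdot T(0)\,ds\ge\int_{-\ell/2}^{\ell/2}\cos4\pi s\,ds=\frac{\sin2\pi\ell}{2\pi}\ge0 .$$
Equality holds throughout, so $\ell=\frac12$ and $T(\pm\frac14)=-T(0)$.

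By (5), each half of $T|_{[-1/4,1/4]}$ is then a great semicircle traversed with speed $4\pi$. Thus
$$T(s)=T(0)\cos4\pi s+B_\pm\sin4\pi s\qquad\text{for }0\le\pm s\le\tfrac14,$$
with unit vectors $B_\pm\perp T(0)$. The closing condition reads $0=\int_{-1/4}^{1/4}T=(B_+-B_-)/2\pi$. So the loop is a round circle.

The other loop also has length $\frac12$, so it is a round circle by the same argument. Both circles leave the double point with tangent $-T(0)$. Hence they form a tangential pair.

**(iii)⇒(i).** Let $P$ be the tangential pair and put $\alpha=\varphi/2\in[0,\frac\pi2]$. After a rotation,
$$4\pi P=(\sin\theta,\ u\cos\alpha,\ \pm u\sin\alpha),\qquad\theta=4\pi s,\quad u=1-\cos\theta,$$
where the sign distinguishes the two circles. The shear
$$S(x,y,z)=(x,\ y+z^2,\ z)$$
is isotopic to the identity through the maps $(x,y+\lambda z^2,z)$, so it preserves knot types. On both circles, the first two coordinates of $S(4\pi P)$ are $(\sin\theta,f(u))$, where
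$$f(u)=u\cos\alpha+u^2\sin^2\alpha .$$
Note that $f'(u)>0$ for $u>0$. The plane curve $p(\theta)=(\sin\theta,\ f(u)-f(1))$ satisfies
$$\det\Big(p,\frac{dp}{d\theta}\Big)=f'(u)\sin^2\theta+(u-1)\big(f(u)-f(1)\big)>0 .$$
Indeed, both terms are nonnegative, the first is positive when $u=1$, and the second is positive when $u\ne1$. So $p$ misses the origin and its polar angle has positive derivative. The coordinates of $p$ have the same signs as those of $(\sin\theta,-\cos\theta)$, so $p$ winds twice around the origin as $\theta$ runs over $[0,4\pi]$.

These properties persist under small $C^1$ perturbations. Hence, for $\gamma\in\mathcal C(K)$ close enough to $P$, the knot $S(4\pi\gamma)$ is a closed 2-braid about the line $\{x=0,\ y=f(1)\}$. Since $K$ is nontrivial, (F3) gives (i). ∎

## 6. A by-product: the sharp rate

**Proposition 5.** *In Theorem B, let $a\ge2$. There are $c,C>0$ such that, for all small $\vartheta$, every minimizer satisfies*
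$$c\,\vartheta^{1/3}\le\inf_\sigma\|\gamma_\vartheta-\sigma\|_{H^2}\le C\,\vartheta^{1/3},$$
*where $\sigma$ ranges over all $a$-fold circles.*

*Proof.* Let $\gamma=\gamma_\vartheta$ and $\delta=c\,\vartheta^{1/3}$ as in Section 4. Every $\sigma$ has period $1/a$, while (2) gives $|\gamma(s+\frac1a)-\gamma(s)|\ge2\delta/a$. Hence $\|\gamma-\sigma\|\ge\delta/a$, which is the lower bound.

For the upper bound, write $\gamma=g+r$, where $g$ consists of the Fourier modes $0,\pm a$. Obtain $h$ from $r$ by reversing the signs of the modes with $|k|<a$. Then $\|h''\|=\|r''\|$, and Lemma 3 with (4) gives
$$c\,\|r''\|^2\le\sum_{k\ne0,\pm a}\Big|1-\frac{a^2}{k^2}\Big|\,\big|\widehat{\gamma''}(k)\big|^2=Q(\gamma,h)\le C\delta\,\|r''\| .$$
So $\|r\|_{H^2}\le C\delta$, and therefore $\big||g'|-1\big|\le|r'|\le C\delta$ everywhere.

Now $g'(s)=G\,(\cos\omega s,\sin\omega s)^{\top}$ for a $3\times2$ matrix $G$. By the last estimate, both singular values of $G$ lie within $C\delta$ of $1$. Replacing them by $1$, and keeping the mean value of $g$, gives an $a$-fold circle $\sigma$ with $\|g-\sigma\|_{H^2}\le C\delta$. ∎
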